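\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\bR}{\mathbb{R}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{Lower Bounds for Semialgebraic Range Searching and Stabbing\\ from an Integer Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The polynomial slab reporting problem asks us to store $n$ points of the plane so that the
$k$ points between the graph of a degree $\Delta$ query polynomial and a vertical translate of
that graph can be listed quickly. Afshani and Cheng proved that, on a pointer machine, query time
$Q(n)+O(k)$ requires $n^{\Delta+1-o(1)}/Q(n)^{\Delta(\Delta+3)/2}$ space. This disproved a
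conjecture on ``fast query'' semialgebraic range searching. Their proof samples a random point
set and estimates the areas in which the ranges overlap.

Here, we give a short, deterministic and self-contained proof that also removes the $n^{o(1)}$
loss. The input is an integer grid, the queries come from polynomials with small integer
coefficients, and the only algebraic fact needed is that a nonzero polynomial of degree at most
$\Delta$ has at most $\Delta$ roots. The same grid gives the other three theorems of Afshani and
Cheng. Exchanging inputs and queries gives their bound for polynomial slab stabbing. Flattening
the grid gives $\Omega(n^3/Q(n)^5)$ space for annulus reporting and $\Omega(n^{5/3}/Q(n))$ space
for annulus stabbing; the latter improves on their $\Omega(n^{3/2}/Q(n)^{3/4})$.
\end{abstract}

\section{Introduction}

We revisit the theorem of Afshani and Cheng~\cite{AC} that semialgebraic range reporting in the
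plane needs far more than quadratic space if queries are to be fast. We show that the theorem,
with its entire space-time trade-off, follows from a classical example in incidence geometry.
The proof uses neither probability nor area estimates, and it relies on no cited result.

In a \emph{range reporting} problem, the input is a set of $n$ points, a query is a range from a
fixed family, and the answer is the list of input points in that range. In the dual
\emph{range stabbing} problem, the input is a set of $n$ ranges, a query is a point, and the
answer is the list of ranges that contain it. We write $S(n)$ for the space of a data structure
and $Q(n)+O(k)$ for its query time, where $k$ is the size of the answer.

\subsection{Earlier Work: A Brief Survey}

\subsubsection{Semialgebraic Range Searching}
Simplex queries in $\bR^d$ admit a ``low space'' solution, with linear space and
$Q(n)=O(n^{1-1/d})$, and a ``fast query'' solution, with $O(n^d)$ space and polylogarithmic
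$Q(n)$~\cite{Mat}. Agarwal, Matou\v{s}ek and Sharir~\cite{AMS} nearly matched the first solution
for all semialgebraic ranges of constant complexity, and asked whether the second could be
matched as well. The known general structure with fast queries takes $O(n^{B+\eps})$ space,
where $B$ is the number of parameters of a query polynomial~\cite{AAEZ}.

\subsubsection{Lower Bounds}

\paragraph{Random Point Sets.}
Afshani and Cheng~\cite{AC} answered this question in the negative, using the framework of
Chazelle~\cite{Cha} and Chazelle and Rosenberg~\cite{CR}. They bound the length of an interval on
which a polynomial can stay small, deduce that two slabs overlap in a small area, and pass from
areas to random points through two lemmas based on Chernoff bounds. Two of their slabs may share
about $\sqrt{\log n}$ points, and the final bound loses a factor $2^{O(\sqrt{\log n})}$. Annuli
require a separate and much longer geometric analysis. A later paper~\cite{AC22} treats general
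polynomials in any dimension, again through random points and measure estimates. We are not aware
of a simpler proof of the results of~\cite{AC} in the literature.

\paragraph{Grids.}
The work closest in method to ours is a third paper of Afshani and Cheng~\cite{AC23}. It replaces
random points by a grid and hyperplanes with integer coefficients, and so simplifies and sharpens
the lower bound for \emph{simplex} range reporting with linear space. The idea of feeding an
incidence construction into the pointer machine framework is taken from there. The construction
we use is Elekes's example for the Szemer\'edi--Trotter theorem~\cite{Ele}, in its well-known
extension from lines to graphs of polynomials.

\subsection{Our Results}

Our main result is a new proof of the polynomial slab reporting bound
(Theorem~\ref{thm:slab-report}). Neither the framework nor the grid is new. Our contribution is
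the observation that together they give exactly the exponents of~\cite{AC}, for every $Q(n)$ and
for both slab problems, and that the annulus problems reduce to the case $\Delta=2$.

Table~\ref{tab:results} lists the bounds. The two reporting bounds no longer lose an $n^{o(1)}$
factor. For annulus stabbing, Chan, Cheng and Zheng~\cite{CCZ} record two known lower bounds,
roughly $n^{3/2}/Q(n)^{3/4}$~\cite{AC} and $n^2/Q(n)^2$~\cite{Afs}. Ours exceeds both by a
polynomial factor when $Q(n)=n^\gamma$ with $1/3<\gamma<2/3$.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.6}
\caption{Lower bounds on $S(n)$, with $Q=Q(n)$.}
\label{tab:results}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Problem} & \textbf{Afshani and Cheng~\cite{AC}} & \textbf{This Paper}\\
\hline
2D Polynomial Slab Reporting & $n^{\Delta+1-o(1)}/Q^{\Delta(\Delta+3)/2}$
  & $\Omega\big(n^{\Delta+1}/Q^{\Delta(\Delta+3)/2}\big)$\\
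\hline
2D Annulus Reporting & $n^{3-o(1)}/Q^5$ & $\Omega\big(n^3/Q^5\big)$\\
\hline\hline
2D Polynomial Slab Stabbing & $\Omega\big(n^{1+2/(\Delta+1)}/Q^{2/\Delta}\big)$
  & $\Omega\big(n^{1+2/(\Delta+1)}/Q^{2/\Delta}\big)$\\
\hline
2D Annulus Stabbing & $\Omega\big(n^{3/2}/Q^{3/4}\big)$ & $\Omega\big(n^{5/3}/Q\big)$\\
\hline
\end{tabular}
\end{table}

\section{Preliminaries}

We work in the pointer machine model of~\cite{Cha,CR,AC}. A data structure is a directed graph on
at most $S(n)$ cells. Each cell holds at most one input element and at most two pointers. A query
starts at one cell and explores the graph by following pointers out of cells it has already
visited. For each of the $k$ elements in its answer, it must visit a cell holding that element,
and it may visit at most $Q(n)+ck$ cells in total, where $c$ is a constant positive integer. All
other computation is free.

We assume $Q(n)\ge 1$. The degree $\Delta\ge2$ is fixed, and hidden constants may depend on
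$\Delta$ and $c$. In each of our problems every input element is reported by some query, so
$S(n)\ge n$.

\subsection{One Lower Bound Framework for Reporting and Stabbing}

The next theorem is a version of the counting argument of Chazelle~\cite{Cha} and Chazelle and
Rosenberg~\cite{CR}. We only ask that the answers be large on average, which is convenient for
stabbing. We include a proof to keep the paper self-contained.

\begin{theorem}[after \cite{Cha,CR}]
\label{thm:framework}
Fix integers $r\ge2$ and $\beta\ge1$. Suppose that for some input of size $n$ there are $m\ge1$
queries, whose answers have total size $I$, such that
(i) $I\ge m\,(Q(n)+2r)$; and
(ii) any $r$ distinct input elements are reported together by at most $\beta$ of these queries.
Then $S(n)=\Omega(I)$, where the constant depends only on $r$, $\beta$ and $c$.
\end{theorem}

\begin{proof}
Take one of the queries, with an answer of size $k$. The pointers by which it first reaches each
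visited cell form a rooted tree, and a depth-first walk around this tree takes at most
$2(Q(n)+ck)$ steps. List the $k$ reported elements in the order in which the walk first meets
them. Cut the list into $\lfloor k/r\rfloor$ \emph{groups} of $r$ consecutive elements, ignoring
the remainder. The \emph{stretch} of a group is the part of the walk between the first meetings
with its first and its last element. No two stretches share a step.

By (i), the $m$ queries produce at least $I/r-m\ge I/(2r)$ groups, and their stretches have at
most $2(mQ(n)+cI)\le 2(c+1)I$ steps in total. Call a group \emph{short} if its stretch has at
most $L=8(c+1)r$ steps. At most $I/(4r)$ groups are not short, so at least $I/(4r)$ are short.

Let $v$ be the highest tree node on the stretch of a short group. The stretch stays in the
subtree of $v$, so the whole group is stored in cells that can be reached from $v$ by following
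at most $L$ pointers. For each cell $v$ of the data structure there are fewer than $2^{L+1}$ such
cells. Hence at most $2^{(L+1)r}S(n)$ different sets occur as short groups, and by (ii) each
occurs at most $\beta$ times. It follows that $\beta\,2^{(L+1)r}S(n)\ge I/(4r)$.
\end{proof}

\section{2D Polynomial Slab Reporting and Stabbing}
\label{sec:slabs}

We begin with the ranges of the main theorem.

\begin{definition}
For a real polynomial $P$ of degree exactly $\Delta$ and a real number $w>0$, the
\emph{polynomial slab} $(P,w)$ of degree $\Delta$ is the set
$\{(x,y)\in\bR^2: 0\le y-P(x)\le w\}$.
\end{definition}

\subsection{2D Polynomial Slab Reporting}

All of our hard instances come from the following lemma. It is Elekes's construction, with each
curve thickened into a slab.

\begin{lemma}
\label{lem:grid}
Let $t,h$ be positive integers and let $G=\{1,\dots,t\}\times\{0,\dots,h-1\}$. There is a finite
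family of at least
\[
N(t,h)=\Big(\frac{h}{\Delta+1}\Big)^{\Delta+1}t^{-\Delta(\Delta+1)/2}
\]
polynomial slabs of degree $\Delta$ such that each contains exactly $t$ points of $G$, all in its
interior, and any two share at most $\Delta$ points of $G$.
\end{lemma}

\begin{proof}
Take all polynomials $f(x)=\sum_{i=0}^{\Delta}a_ix^i$ with integer coefficients
\[
0\le a_i<\frac{h}{(\Delta+1)\,t^i}\qquad(i=0,\dots,\Delta).
\]
For every $z>0$, even $z<1$, the interval $[0,z)$ contains at least $z$ integers. So there are at
least $N(t,h)$ such polynomials. For $x\in\{1,\dots,t\}$ the value $f(x)$ is an integer in
$[0,h)$, so the graph of $f$ passes through exactly $t$ points of $G$. Two graphs share at most
$\Delta$ points, because the difference of the two polynomials has at most $\Delta$ roots.

Now replace each $f$ by the slab $(P,1/2)$ with $P(x)=f(x)-(x/(3t))^\Delta$. The coefficient of
$x^\Delta$ in $P$ is not an integer, so $P$ has degree exactly $\Delta$. Above each
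$x\in\{1,\dots,t\}$ the slab is an interval of length $1/2$ with the integer $f(x)$ in its
interior, and such an interval contains no other integer. Thus the slab contains the same points
of $G$ as the graph of $f$.
\end{proof}

The main theorem follows by making the grid about $Q(n)$ columns wide.

\begin{theorem}
\label{thm:slab-report}
A data structure that stores $n$ points of $\bR^2$ and answers reporting queries for polynomial
slabs of degree $\Delta$ in time $Q(n)+O(k)$ needs
$S(n)=\Omega\big(n^{\Delta+1}/Q(n)^{\Delta(\Delta+3)/2}\big)$ space in the worst case.
\end{theorem}

\begin{proof}
Let $t=\lceil Q(n)\rceil+2(\Delta+1)=\Theta(Q(n))$. If $t>n$, the claimed bound is $O(1)$ and
there is nothing to prove. Otherwise, apply Lemma~\ref{lem:grid} with
$h=\lfloor n/t\rfloor\ge n/(2t)$. The queries are the $m\ge N(t,h)$ slabs. The input is $G$,
padded to size $n$ with points that lie in none of the slabs. Every query reports $t$ points, and
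no $\Delta+1$ points are reported together by two queries. So Theorem~\ref{thm:framework} applies
with $I=mt$, $r=\Delta+1$ and $\beta=1$, and gives
\[
S(n)=\Omega(mt)
=\Omega\left(t\cdot\frac{(n/t)^{\Delta+1}}{t^{\Delta(\Delta+1)/2}}\right)
=\Omega\left(\frac{n^{\Delta+1}}{Q(n)^{\Delta(\Delta+3)/2}}\right).\qedhere
\]
\end{proof}

In particular, a ``fast query'' structure, with $Q(n)=\log^{O(1)}n$, needs
$n^{\Delta+1}/\log^{O(1)}n$ space. This is within a polylogarithmic factor of the space used by
lifting $(x,y)$ to $(x,\dots,x^\Delta,y)$ and applying simplex range searching in
$\bR^{\Delta+1}$~\cite{Mat}.

\subsection{2D Polynomial Slab Stabbing}

For stabbing, the slabs become the input and the grid points become the queries.

\begin{theorem}
\label{thm:slab-stab}
A data structure that stores $n$ polynomial slabs of degree $\Delta$ and answers stabbing queries
in time $Q(n)+O(k)$ needs $S(n)=\Omega\big(n^{1+2/(\Delta+1)}/Q(n)^{2/\Delta}\big)$ space in the
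worst case.
\end{theorem}

\begin{proof}
If $Q(n)+4>n$, the claim follows from $S(n)\ge n$. Otherwise, let
$h=\lfloor n/(Q(n)+4)\rfloor=\Theta(n/Q(n))$, and let $\tau$ be the positive real number with
$N(\tau,h)=n$. Then
\[
\tau=\Theta\left(\Big(\frac{h^{\Delta+1}}{n}\Big)^{\frac{2}{\Delta(\Delta+1)}}\right)
=\Theta\left(\frac{n^{2/(\Delta+1)}}{Q(n)^{2/\Delta}}\right),
\]
so we must show that $S(n)=\Omega(n\tau)$. For $\tau<1$ this again follows from $S(n)\ge n$.

For $\tau\ge1$, apply Lemma~\ref{lem:grid} with $t=\lfloor\tau\rfloor\ge\tau/2$. It provides at
least $N(t,h)\ge n$ slabs, and we take any $n$ of them as the input. The queries are the $m=th$
points of $G$. Each slab is reported by $t$ queries, so $I=nt\ge m\,(Q(n)+4)$. Any two slabs are
reported together by at most $\Delta$ queries. Theorem~\ref{thm:framework} with $r=2$ and
$\beta=\Delta$ gives $S(n)=\Omega(nt)=\Omega(n\tau)$.
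\end{proof}

In the ``low space'' case $S(n)=O(n)$, this gives $Q(n)=\Omega(n^{1-1/(\Delta+1)})$.

\section{2D Annulus Reporting and Stabbing}

\subsection{2D Annulus Reporting}

An \emph{annulus} is the closed region between two concentric circles. Annuli need no new
construction. We use the familiar fact that a very flat parabolic arc is close to an arc of a very
large circle.

\begin{lemma}
\label{lem:flatten}
Let $V$ be a finite set of points and $\sR$ a finite set of polynomial slabs of degree $2$, with
no point of $V$ on the boundary of a slab. For every sufficiently small $\eps>0$ there are
distinct annuli $A_R$, one for each $R\in\sR$, such that a point $(x,y)\in V$ lies in $R$ if and
only if $(x,\eps y)$ lies in $A_R$.
\end{lemma}

\begin{proof}
Let $R=(P,w)$, where $P(x)=ax^2+bx+d$ and $a\ne0$. Define
\[
F(X,Y)=Y/\eps-P(X)-aY^2,\qquad A_R=\{(X,Y): 0\le F(X,Y)\le w\}.
\]
After completing squares, the equation $F(X,Y)=s$ reads
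\[
\Big(X+\frac{b}{2a}\Big)^2+\Big(Y-\frac{1}{2a\eps}\Big)^2
=\frac{b^2+\eps^{-2}}{4a^2}-\frac{d+s}{a}.
\]
For small $\eps$ the right side is positive for all $s\in[0,w]$. These level sets are then
concentric circles, and their union $A_R$ is an annulus. Its center determines $a$ and $b$, and
its radii then determine $d$ and $w$, so different slabs give different annuli.

For $(x,y)\in V$, the value $F(x,\eps y)=y-P(x)-a\eps^2y^2$ tends to $y-P(x)$ as $\eps\to0$, and
this limit is neither $0$ nor $w$. So for small $\eps$ we have $F(x,\eps y)\in[0,w]$ exactly when
$y-P(x)\in[0,w]$. There are only finitely many points and slabs, so every sufficiently small
$\eps$ works for all of them.
\end{proof}

The hypotheses of Theorem~\ref{thm:framework} depend only on which points lie in which ranges,
and Lemma~\ref{lem:flatten} preserves this information. The lemma applies to both instances of
Section~\ref{sec:slabs} when $\Delta=2$, since neither has a point on the boundary of a slab.

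\begin{theorem}
\label{thm:ann-report}
A data structure that stores $n$ points of $\bR^2$ and answers annulus reporting queries in time
$Q(n)+O(k)$ needs $S(n)=\Omega(n^3/Q(n)^5)$ space in the worst case.
\end{theorem}

\begin{proof}
Follow the proof of Theorem~\ref{thm:slab-report} with $\Delta=2$, and transform the instance by
Lemma~\ref{lem:flatten} before applying Theorem~\ref{thm:framework}.
\end{proof}

So polylogarithmic query time requires $n^3/\log^{O(1)}n$ space.

\subsection{2D Annulus Stabbing}

The same transformation handles the dual problem.

\begin{theorem}
\label{thm:ann-stab}
A data structure that stores $n$ annuli and answers stabbing queries in time $Q(n)+O(k)$ needs
$S(n)=\Omega(n^{5/3}/Q(n))$ space in the worst case. In particular,
$S(n)=\Omega(n^{3/2}/Q(n)^{3/4})$.
\end{theorem}

\begin{proof}
For the first bound, follow the proof of Theorem~\ref{thm:slab-stab} with $\Delta=2$, and
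transform the instance by Lemma~\ref{lem:flatten} before applying Theorem~\ref{thm:framework}.
For the second, $S(n)\ge n$ gives $S(n)\ge S(n)^{3/4}n^{1/4}=\Omega(n^{3/2}/Q(n)^{3/4})$.
\end{proof}

With linear space, either bound gives $Q(n)=\Omega(n^{2/3})$.

\section{Conclusion and Open Problems}

One grid and one counting argument give all four lower bounds of~\cite{AC}, three of them in a
stronger form. Like the theorems of~\cite{AC}, ours are worst-case statements. The original proofs
do carry some information that ours do not: there the reporting bounds arise from uniformly random
points in a square, and the annuli have radii comparable to the side of that square.

The main open problem is the true exponent of $Q(n)$. For annulus reporting, for example, the
upper bound quoted in~\cite{AC} is roughly $n^3/Q(n)^4$, while the lower bound is $n^3/Q(n)^5$.
The latter is essentially tight for uniformly random points~\cite{AC22}, so a better lower bound
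would need a different kind of input. By Theorem~\ref{thm:framework}, a set of $n$ points with
polynomially more than $n^3/t^6$ annuli, each containing $t$ of the points and no two sharing more
than $O(1)$, would improve the bound for $Q(n)$ close to $t$. We do not know whether such
configurations exist when $t$ is a small power of $n$.

\end{document}
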